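\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Flexibility of oriented Zoll families of minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathcal A}
\newcommand{\EL}{\mathcal H}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the symmetric metrics of $\mathbb CP^n$, $\mathbb HP^n$ and
$\mathbb OP^2$ have non-trivial deformations through metrics with an oriented
Zoll family of minimal hypersurfaces. This answers a question of Guajardo, whose
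results pointed to rigidity. Every infinitesimal deformation is integrable, and
the deformed metrics can be prescribed arbitrarily on a ball. We also prove that
on $\mathbb CP^n$ the only infinitesimal conformal deformations are the
homotheties, for every $n\geq2$, and that $S^2\times S^2$ has an oriented Zoll
family.
\end{abstract}

\section{Introduction}

A Riemannian metric is called Zoll if all its geodesics are simple, closed and of
the same length. By a theorem of Guillemin \cite{Gui}, every odd function on the
round $S^2$ is the initial velocity of a conformal deformation by Zoll metrics.
Projective spaces behave differently. The round metric of $\mathbb RP^n$ is its
only Zoll metric \cite{Bes}, and the symmetric metrics of the other projective
spaces are infinitesimally rigid \cite{Ts}. Moreover, by the Bott--Samelson
theorem, a Zoll manifold has the cohomology of a compact rank one symmetric space
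\cite{Bes}.

In \cite{AMN}, Ambrozio, Marques and Neves replaced geodesics by minimal
hypersurfaces. A Zoll family is a smooth family of closed minimal hypersurfaces
with exactly one member tangent to each tangent hyperplane. They extended
Guillemin's theorem to Zoll families on $S^n$, and Ambrozio and Guajardo
\cite{AG} obtained deformations of $\mathbb RP^n$. Martins \cite{Ma} proved that
no other manifolds carry such families.

In \cite{Gua}, Guajardo considered \emph{oriented Zoll families}. Here each
hypersurface has a chosen unit normal, and every unit tangent vector is the
normal of exactly one member, which depends smoothly on the vector. The minimal
geodesic spheres of $\mathbb CP^n$, $\mathbb HP^n$ and $\mathbb OP^2$ form such a
family, called the canonical one. He asked whether the Fubini--Study metric can
be deformed together with its canonical family \cite[Question 1.2]{Gua}, and he
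gave two results in favour of rigidity. On $\mathbb CP^n$ and $\mathbb HP^n$, the
canonical family is minimal only for the multiples of the symmetric metric. On
$\mathbb CP^n$ with $2n-1$ prime, conformal deformations are trivial to first
order.

The main purpose of this paper is to answer this question. Let $M$ be
$\mathbb CP^n$ or $\mathbb HP^n$, with $n\geq 2$, or $\mathbb OP^2$. Let $g_0$ be
its symmetric metric of diameter $\pi/2$, and let $d$ be the radius of its
minimal geodesic spheres. We prove in Section 3 that \emph{if a compact set
$B\subset M$ contains no two points at distance $\pi-2d$, then every smooth
deformation of $g_0$ agrees on $B$, for small time, with a deformation by metrics
having an oriented Zoll family of embedded minimal spheres}. Thus rigidity fails,
and near $g_0$ the Zoll condition puts no local restriction on the metric. We
also prove that \emph{a symmetric tensor $h$ is the initial velocity of such a
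deformation if and only if $\int_\Sigma\tr_\Sigma h$ takes the same value on all
the minimal geodesic spheres $\Sigma$}.

As in \cite{AMN}, we reduce the problem to making an area function constant, and
we apply the Nash--Moser theorem. The new difficulty is that each hyperplane is
tangent to two different spheres, so the normal operator of the linearized
problem is not pseudodifferential. We separate the two spheres by means of their
second fundamental forms, using variations of the metric built from the
divergence of a $3$-tensor. Independent weights play a similar role for ray
transforms with conjugate points \cite{MSU}.

In Section 4 we remove the primality hypothesis from Guajardo's second result, as
he expected: \emph{on $\mathbb CP^n$, for all $n\geq2$, every conformal
deformation is a homothety to first order}. In Section 5 we show that \emph{the
product of two unit $2$-spheres has an oriented Zoll family of embedded minimal
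spheres}. So the Bott--Samelson theorem has no analogue for oriented families.

\section{Preliminaries}

In Sections 2 and 3, $M=\mathbb KP^n$ is one of the projective spaces above,
$k=\dim_{\mathbb R}\mathbb K$ and $N=kn$. The sectional curvatures of
$g_0=\langle\,,\rangle$ lie in $[1,4]$, and its geodesics are closed of length
$\pi$. Unless otherwise stated, distances, measures and the unit sphere bundle
$SM$, with fibres $S_\sigma$, refer to $g_0$. We write $|\cdot|_l$ for $C^l$
norms and $\|\cdot\|_s$ for the norm of the Sobolev space $H^s$. Neighbourhoods
are taken in the $C^\infty$ topology.

We fix a basis $X_1,\dots,X_L$ of Killing fields such that $-\sum X_i^2$ is the
Laplacian of $M$. A product of $|I|$ of them is denoted by $X^I$. Since $M$ is
two-point homogeneous, their natural lifts span the tangent spaces of $SM$.

A geodesic sphere of radius $r<\pi/2$ has principal curvatures $\cot r$ and
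$2\cot 2r$, with multiplicities $N-k$ and $k-1$. The corresponding directions
span, with the normal, planes of curvature $1$ and $4$ respectively (see
\cite[Chapter 3]{Bes}). The sphere is minimal when $r=d$, where
\[
\tan^2d=\frac{N-1}{k-1},\qquad \frac\pi4<d<\frac\pi2 .
\]
For small $u\in C^\infty(SM)$ we consider the embedded spheres
\[
\Sigma_\sigma(u)=\{x_u(\sigma,v):v\in S_\sigma\},\qquad
x_u(\sigma,v)=\exp_\sigma\big((d+u(\sigma,v))v\big).
\]
Let $\Gamma_u(\sigma,v)=(x,\xi)\in SM$, where $x=x_u(\sigma,v)$ and $\xi$ is the
outward $g_0$-unit normal of $\Sigma_\sigma(u)$ at $x$. Since $\Gamma_0$ is the
geodesic flow at time $d$, the map $\Gamma_u$ is a diffeomorphism, and we put
$p_u(x,\xi)=\sigma$. It follows that the $\Sigma_\sigma(u)$ form an oriented Zoll
family for any metric in which they are all minimal.

We use the tame category of Hamilton \cite{Ham}. Nonlinear differential
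operators, composition, inversion of diffeomorphisms and integration along the
fibres of a fixed bundle are smooth tame maps \cite[II.2]{Ham}. In particular,
$\Gamma_u$ and $p_u$ are smooth tame functions of $u$. Besides the Nash--Moser
inverse function theorem \cite[III.1.1.1]{Ham}, we need the following version for
submersions.

\begin{thm}[{\cite[Section 5]{AMN}}]\label{NM}
Let $\Lambda$ be a smooth tame map between tame Fr\'echet spaces, defined near
$0$, with $\Lambda(0)=0$. Suppose that $D\Lambda$ has a smooth tame family of
right inverses. Then there is a smooth map $\Theta$ from a neighbourhood of $0$
in $\ker D\Lambda(0)$ into $\Lambda^{-1}(0)$, with $\Theta(0)=0$ and
$D\Theta(0)=\mathrm{Id}$.
\end{thm}

\begin{lem}\label{tame}
Let $L(f)$ be a smooth tame family of linear isomorphisms, where $f$ is a smooth
section close to a given one. Let the target be graded by Sobolev norms of
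consecutive orders, and denote both gradings by $[\,\cdot\,]_l$. If, for some $r$
and all $l\geq0$,
\[
[w]_l\leq C_l\Big([L(f)w]_l+\sum_{j<l}(1+|f|_{l-j+r})[w]_j\Big),
\]
then the family $L(f)^{-1}$ is smooth tame.
\end{lem}
\begin{proof}
Put $n_l=1+|f|_{l+r}$ and $y_l=[L(f)w]_l$. We may assume that $n_0$ is bounded.
By interpolation, $n_{l-j}n_j\leq Cn_l$ and $n_{l-j}y_j\leq C(y_l+n_ly_0)$.
Induction then gives the tame estimate $[w]_l\leq C_l'(y_l+n_ly_0)$. Continuity
follows from $L(f)^{-1}-L(f')^{-1}=L(f)^{-1}(L(f')-L(f))L(f')^{-1}$, and
smoothness from \cite[II.3.1.1]{Ham}.
\end{proof}

Let $A(g,u)(\sigma)=\int_{S_\sigma}J(g,u)\,dv$ be the area of $\Sigma_\sigma(u)$
in a metric $g$. We define $\EL(g,u)\in C^\infty(SM)$ by
\[
\big(D_uA(g,u)w\big)(\sigma)=\int_{S_\sigma}\EL(g,u)\,w\,dv .
\]
This is the mean curvature multiplied by a positive function. The maps $A$, $J$
and $\EL$ are smooth tame, and $A_0=A(g_0,0)$ and $J_0=J(g_0,0)$ are constants.

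\begin{lem}\label{jacobi}
On each $S_\sigma$, the operator $L_0=D_u\EL(g_0,0)$ is elliptic and
self-adjoint, and its kernel consists of the linear functions.
\end{lem}
\begin{proof}
Let $\Delta$ be the non-negative Laplacian of the round sphere $S_\sigma$, and
let $\Delta_v$ be the vertical Laplacian of its Hopf fibration. These operators
commute \cite{BBB}. The metric of $\Sigma_\sigma(0)$ is obtained by multiplying
horizontal lengths by $\sin d$ and vertical lengths by $\sin d\cos d$. The
potential of its Jacobi operator is
$(N-1)/\sin^2d+(k-1)/\cos^2d=2(N-1)/\sin^2d$. Hence
\[
L_0=\frac{J_0}{\sin^2d}\big(\Delta+\tan^2d\;\Delta_v-2(N-1)\big).
\]
This is negative on constants. It vanishes on linear functions, where
$\Delta=N-1$ and $\Delta_v=k-1$. It is positive on harmonics of higher degree,
where $\Delta\geq2N$ and $\Delta_v\geq0$.
\end{proof}

Let $\Pi$ be the fibrewise orthogonal projection onto the complement of the
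linear functions, and let $C^\infty_\perp=\Pi\, C^\infty(SM)$. The next reduction
follows the scheme of \cite[Section 3]{AMN}.

\begin{prop}\label{reduction}
For $g$ near $g_0$ there is a unique small $u_g\in C^\infty_\perp$ with
$\Pi\EL(g,u_g)=0$, and it is a smooth tame function of $g$. The map
$\A(g)=A(g,u_g)\in C^\infty(M)$ has the following properties.
\begin{itemize}
\item[a)] $\displaystyle\big(D\A(g)h\big)(\sigma)
=\frac12\int_{\Sigma_\sigma(u_g)}\tr_\Sigma h$, where the trace and the area
element are those of $g$.
\item[b)] If $\A(g)$ is constant, all the spheres $\Sigma_\sigma(u_g)$ are
minimal for $g$.
\end{itemize}
\end{prop}
\begin{proof}
On $C^\infty_\perp$ we have $\Pi D_u\EL(g,u)=L_0+\Pi E$. Here $E$ is a second
order operator along the fibres, whose coefficients are smooth tame in $(g,u)$
and vanish at $(g_0,0)$. By Lemma \ref{jacobi}, near $(g_0,0)$ the operator
$L_0+\Pi E$ is invertible on each fibre. It depends smoothly on $\sigma$, so it
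is invertible on $C^\infty_\perp$. Moreover,
$\|w\|_*\leq C\|(L_0+\Pi E)w\|_0$, where $\|\cdot\|_*$ is the $L^2$ norm of the
derivatives of order at most two along the fibres.

The lifted fields $X_i$ commute with $\Pi$ and $L_0$, and their commutators with
$E$ are again second order operators along the fibres. Applying the last
inequality to $X^Iw$ gives the hypothesis of Lemma \ref{tame}, with
$[w]_l=\sum_{|I|\leq l}\|X^Iw\|_*$. The Nash--Moser inverse function theorem,
applied to $(g,u)\mapsto(g,\Pi\EL(g,u))$, now provides $u_g$.

On each fibre $\EL(g,u_g)(\sigma,v)=\langle e_\sigma,v\rangle$ for some
$e_\sigma\in T_\sigma M$. Therefore $D_uA(g,u_g)$ vanishes on $C^\infty_\perp$,
and a) follows.

To prove b), move $\sigma$ with velocity $e$ and write the resulting spheres as
radial graphs over the fixed sphere $S_\sigma$. Let $w_e$ be the derivative of
the radius. For $u=0$ we have $w_e=\langle e,v\rangle$, so in general
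$|w_e-\langle e,v\rangle|\leq\epsilon|e|$, with $\epsilon$ small when $u_g$ is
small. If $\A(g)$ is constant, then
$\int_{S_\sigma}\langle e_\sigma,v\rangle w_e\,dv=0$ for all $e$. Taking
$e=e_\sigma$ gives $e_\sigma=0$.
\end{proof}

\section{Projective spaces}

We have to construct a smooth tame right inverse of $D\A$. A conformal variation
produces the integrals of a function over the spheres. We first find variations
that produce, at $g_0$, the fluxes of a vector field.

\begin{lem}\label{flux}
For $g$ near $g_0$ there is a linear differential operator that assigns a
symmetric tensor $h_g(f,Z)$ to a function $f$ and a vector field $Z$, and there
are covectors $W_g(x,\xi)\in T^*_xM$, for $(x,\xi)\in SM$, such that
\[
\big(D\A(g)h_g(f,Z)\big)(\sigma)
=\int_{\Sigma_\sigma(u_g)}\big(f(x)+W_g(x,\xi)(Z)\big).
\]
Here $\xi$ is the outward $g_0$-unit normal at $x$. Both $h_g$ and $W_g$ are
smooth tame in $g$, and $W_{g_0}(x,\xi)=\langle\xi,\cdot\,\rangle$.
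\end{lem}
\begin{proof}
Let $R$ be the curvature tensor of $g_0$, with the sign for which
$\langle R(a,b)b,a\rangle\geq0$. Since $d\neq\pi/4$, we can define
\[
T(a,b,c)=\frac{\langle R(a,b)c+R(a,c)b,\,Z\rangle}{12(k-1)\cot2d}.
\]
This tensor is symmetric in $b,c$, and $T(a,a,a)=0$. Let $\nabla$ be the
connection of $g$, and let $\dv T$ be the $g$-divergence in the first argument.
We put
\[
h_g(f,Z)=\frac{2\,(f+\tr_g\dv T)}{N-1}\,g-2\dv T .
\]
Let $\Sigma$ be a closed hypersurface with $g$-unit normal $\nu$ and
$g$-orthonormal tangent frame $\{e_i\}$. Then
$\frac12\tr_\Sigma h_g(f,Z)=f+(\dv T)(\nu,\nu)$. The vector field $g$-dual to
$T(\cdot,\nu,\nu)$ is tangent to $\Sigma$. Since $(\nabla_\nu T)(\nu,\nu,\nu)=0$,
its divergence on $\Sigma$ is
\[
(\dv T)(\nu,\nu)+2\sum_iT(e_i,\nabla_{e_i}\nu,\nu).
\]
So the formula holds with
$W_g(x,\xi)(Z)=-2\sum_iT(e_i,\nabla_{e_i}\nu,\nu)$, computed on the sphere of the
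family whose normal at $x$ is $\xi$.

For $g=g_0$, take principal directions $e_i$ with principal curvatures
$\lambda_i$. The curvature $K_i\in\{1,4\}$ of the plane $e_i\wedge\xi$ is
extremal, so $R(\xi,e_i)e_i=K_i\xi$. Since $\sum\lambda_i=0$, we have
$\sum\lambda_iK_i=6(k-1)\cot2d$. Therefore
\[
W_{g_0}(x,\xi)(Z)=\frac{2\sum_i\lambda_iK_i}{12(k-1)\cot2d}\,\langle\xi,Z\rangle
=\langle\xi,Z\rangle .\qedhere
\]
\end{proof}

We next study the operators obtained by integrating twice over the family. Let
\[
Y=\{(x,\xi,\xi'):x\in M,\ \xi,\xi'\in S_x\},\qquad Y_\pm=\{\xi'=\pm\xi\},
\]
and write $\sigma=p_u(x,\xi)$ and $\sigma'=p_u(x,\xi')$. Both are submersions
from $Y$ to $M$. For $a\in C^\infty(Y)$ we define $K_a=K_{u,a}$ by
\[
\int_M\psi\,K_a\varphi=\int_Ya\,\psi(\sigma)\,\varphi(\sigma')\,d\xi\,d\xi'\,dx .
\]
This operator preserves $C^\infty(M)$. Its transpose is of the same form, so it
also acts on distributions. We put $m=(N-1)/2$.

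\begin{lem}\label{basic}
There are $\epsilon>0$, $r\in\mathbb N$ and a neighbourhood of $u=0$ on which the
following statements hold.
\begin{itemize}
\item[a)] If $a$ is supported in $\{|\xi-\xi'|\leq\epsilon\}$, then $K_a$ is a
classical pseudodifferential operator of order $-2m$. It depends continuously on
$(u,a)$ in the norm of operators $H^s\to H^{s+2m}$, for each $s$. For $u=0$, its
principal symbol at $(\sigma,v)\in SM$ is a combination, with positive
coefficients, of the values of $a$ at the two points $\Gamma_0(\sigma,\pm v)$ of
$SM\cong Y_+$.
\item[b)] For every $a\in C^\infty(Y)$, we have
$\|K_a\varphi\|_m\leq C|a|_r\|\varphi\|_{-m}$.
\end{itemize}
\end{lem}
\begin{proof}
Part a) is the usual computation for generalized Radon transforms (compare
\cite{Bey}). The relation $x\in\Sigma_\sigma(u)$ has the defining function
\[
\Phi_u(x,\sigma)=\dist(x,\sigma)-d-u(\sigma,v),
\]
where $v\in S_\sigma$ points towards $x$. Using $\Gamma_u$, we identify a
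neighbourhood of $Y_+$ with the hypersurface
\[
F_u(\sigma,v,\sigma'):=\Phi_u(x_u(\sigma,v),\sigma')=0,
\]
where $\sigma'$ is close to $\sigma$. Under this identification $Y_+$ becomes
$\{\sigma'=\sigma\}$. Thus
\[
K_a\varphi(\sigma)=\frac1{2\pi}\int_{\mathbb R}\int_{S_\sigma}\int_M
e^{i\tau F_u}\,b(\sigma,v,\sigma')\,\varphi(\sigma')\,d\sigma'\,dv\,d\tau .
\]
On $\{F_u=0\}$, the function $b$ is the product of $a$ and a positive density. We
extend it by taking $\xi'$ to be the normalized gradient of
$\Phi_u(\cdot,\sigma')$ and multiplying by a cut-off in $\dist(\sigma,\sigma')$.

In a chart, $F_u=(\sigma-\sigma')\cdot\theta_u(\sigma,\sigma',v)$, where
$\theta_0(\sigma,\sigma,v)=\langle v,\cdot\,\rangle$. If $\epsilon$ and $u$ are
small, the map $(\tau,v)\mapsto\eta=\tau\theta_u$ is a diffeomorphism onto
$\mathbb R^N\setminus\{0\}$ from each of the sets $\{\tau>0\}$ and $\{\tau<0\}$.
Its Jacobian is $|\tau|^{N-1}$ times a positive function independent of $\tau$.
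Hence the kernel of $K_a$ is
\[
\int_{\mathbb R^N}e^{i(\sigma-\sigma')\cdot\eta}\,c(\sigma,\sigma',\eta)\,d\eta,
\]
where $c$ is smooth for $\eta\neq0$, is positively homogeneous of degree $1-N$,
and is the sum of one term for each sign of $\tau$. The singularity at $\eta=0$
is integrable and contributes a smooth kernel. Each derivative of $c$ depends
continuously on finitely many derivatives of $u$ and $a$, and linearly on $a$.
Operator norms are bounded by finitely many seminorms of the amplitude. This
proves a), and also b) for amplitudes with this support, with some $r=r_0$.

For general $a$, a partition of unity and Fourier series in $\xi'$ give
\[
a=\sum_jw_j(x,\xi)\,w_j'(x,\xi'),\qquad
\sum_j|w_j|_{r_0}|w'_j|_{r_0}\leq C|a|_r,
\]
where the support of each factor meets every $S_x$ in a set of diameter at most
$\epsilon$. By the Cauchy--Schwarz inequality in $x$,
\[
\Big(\int\psi\,K_{w\otimes w'}\varphi\Big)^2\leq
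\int\psi\,K_{w\otimes w}\psi\ \int\varphi\,K_{w'\otimes w'}\varphi .
\]
The amplitudes on the right are supported as in a), and b) follows.
\end{proof}

\begin{lem}\label{commute}
There are vector fields $V_i$ and functions $c_{ij}$ on $Y$, smooth tame in $u$,
with the following properties.
\begin{itemize}
\item[a)] For every $a$, we have
$X_iK_a=\sum_jK_{ac_{ij}}X_j+K_{\dv(aV_i)}$.
\item[b)] If $a$ vanishes on $Y_-$, then $X_iK_a=K_aX_i+K_{a_i'}$.
\item[c)] If $a$ vanishes on $Y_+\cup Y_-$, then $X_iK_a=K_{a_i''}$.
\end{itemize}
The amplitudes $a_i'$ and $a_i''$ are smooth tame functions of $(u,a)$.
\end{lem}
\begin{proof}
The map $(\sigma,x,\sigma')$ embeds $Y$ in $M^3$ as the set
$\{\Phi_u(x,\sigma)=\Phi_u(x,\sigma')=0\}$. So the tangent vectors of $Y$ are the
triples $(X,e,X')$ such that
\begin{equation}\label{tangent}
\langle\xi,e\rangle=\beta(X),\qquad\langle\xi',e\rangle=\beta'(X').
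\end{equation}
Here $\beta=-d_\sigma\Phi_u/|d_x\Phi_u|$ at $(x,\sigma)$, and $\beta'$ is the same
covector at $(x,\sigma')$. They have length one for $u=0$, so they do not vanish.
Put $\beta_i=\beta(X_i)$ and $\beta'_i=\beta'(X_i)$. For any vector field
$V=(X,e,X')$ on $Y$, the divergence theorem gives
\begin{equation}\label{parts}
\int_Y\Big((X\psi)(\sigma)\varphi(\sigma')+\psi(\sigma)(X'\varphi)(\sigma')
+(\dv V)\,\psi(\sigma)\varphi(\sigma')\Big)=0 .
\end{equation}
Recall that the $X_i$ are divergence free. We obtain a) by applying
\eqref{parts} to $aV_i$, where
\[
V_i=\Big(X_i,\ \beta_i\xi,\ \sum_jc_{ij}X_j\Big),\qquad
c_{ij}=\frac{\langle\xi,\xi'\rangle\,\beta_i\,\beta_j'}{\sum_l(\beta_l')^2}.
\]

Let $\iota=1$ in case b) and $\iota=0$ in case c). In both cases the function
\[
b=a\,\big(\iota\beta_i'-\langle\xi,\xi'\rangle\beta_i\big)
\]
vanishes on $Y_+\cup Y_-$, because $\beta_i=\beta_i'$ on $Y_+$. The section
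$\xi'-\langle\xi,\xi'\rangle\xi$ of the bundle $\xi^\perp$ vanishes exactly on
$Y_+\cup Y_-$, and it does so transversally. By Taylor's formula and a partition
of unity, $b=\langle\xi',e_b\rangle$ for a smooth section $e_b$ of $\xi^\perp$.
This section is linear in $b$ and satisfies $|e_b|_l\leq C_l|b|_{l+1}$. The triple
\[
V=(aX_i,\ a\beta_i\xi+e_b,\ \iota aX_i)
\]
satisfies \eqref{tangent}, and \eqref{parts} becomes
$X_iK_a=\iota K_aX_i+K_{\dv V}$.
\end{proof}

By Lemma \ref{basic} b), Lemma \ref{commute} a) and transposition, $K_a$ maps
$H^{l-m}$ to $H^{l+m}$ for every integer $l$. By Lemma \ref{commute} c),
\begin{equation}\label{gain}
K_a:H^{l-m}\longrightarrow H^{l+m+1}\quad\text{if $a$ vanishes on $Y_+\cup Y_-$}.
\end{equation}
These bounds are uniform when $u$ is small and $(u,a)$ ranges over a set bounded
in $C^\infty$.

\begin{prop}\label{inverse}
Let $\chi\geq0$ be a smooth function on $M$ whose zero set contains no two points
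at distance $\pi-2d$. For $g$ near $g_0$, the operator $D\A(g)$ has a smooth tame
family of right inverses $P(g)$ whose values are supported in
$\operatorname{supp}\chi$.
\end{prop}
\begin{proof}
Take $u=u_g$. For $\varphi\in C^\infty(M)$, define
$E(g)\varphi=h_g(f,Z)$, where
\begin{align*}
Z(x)&=\chi(x)\int_{S_x}\xi'\,\varphi(p_u(x,\xi'))\,d\xi',\\
f(x)&=-\chi(x)\int_{S_x}W_g(x,-\xi')(\xi')\,\varphi(p_u(x,\xi'))\,d\xi'.
\end{align*}
This is a smooth tame family with values supported in
$\operatorname{supp}\chi$. It suffices to show that $K(g)=D\A(g)E(g)$ has a
smooth tame inverse, since we can then take $P(g)=E(g)K(g)^{-1}$.

Let $\rho_g\,d\xi\,dx$ be the image of $J(g,u)\,dv\,d\sigma$ under $\Gamma_u$. By
Lemma \ref{flux}, $K(g)=K_{u_g,a_g}$, with
\[
a_g=\chi(x)\,\rho_g(x,\xi)\,\big(W_g(x,\xi)-W_g(x,-\xi')\big)(\xi').
\]
The essential point is that $a_g$ vanishes on $Y_-$ for every $g$. Let
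$\vartheta$ be a cut-off function equal to $1$ near $Y_+$ and supported in
$\{|\xi-\xi'|\leq\epsilon\}$. We split $K(g)=K'(g)+K''(g)$ according to
$a_g=\vartheta a_g+(1-\vartheta)a_g$. Then Lemma \ref{basic} a) applies to
$K'(g)$, and \eqref{gain} applies to $K''(g)$.

\smallskip
\emph{The operator at $g_0$.} The geodesic flow preserves the measure of $SM$, so
$a_{g_0}=J_0\,\chi(x)(1+\langle\xi,\xi'\rangle)$. The points
$\exp_\sigma(\pm dv)$ are at distance $\pi-2d$, so $\chi$ is positive at one of
them at least. Hence $K'(g_0)$ is elliptic. By \eqref{gain}, the operator
$K(g_0):H^{l-m}\to H^{l+m}$ is Fredholm, and its kernel $\mathcal N$ consists of
smooth functions. Since $K(g_0)$ is symmetric, it is an isomorphism for all $l$
if $\mathcal N=0$.

Put
\[
\mu_0\varphi(x)=\int_{S_x}\varphi(p_0(x,\xi))\,d\xi,\qquad
\mu_1\varphi(x)=\int_{S_x}\xi\,\varphi(p_0(x,\xi))\,d\xi .
\]
Then
\[
\int_M\psi\,K(g_0)\varphi
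=J_0\int_M\chi\,\big(\mu_0\psi\,\mu_0\varphi
+\langle\mu_1\psi,\mu_1\varphi\rangle\big).
\]
So $\varphi\in\mathcal N$ if and only if $\mu_0\varphi$ and $\mu_1\varphi$ vanish
on the non-empty open set $\{\chi>0\}$. Both $\mu_0$ and $\mu_1$ commute with
isometries, and hence the fields $X_i$ preserve $\mathcal N$. As $\mathcal N$ has
finite dimension, their flows preserve it too. Therefore $\mu_0\varphi$ and
$\mu_1\varphi$ vanish on all of $M$ for every $\varphi\in\mathcal N$.

Suppose that $\mathcal N\neq0$. It is invariant under the Laplacian, so it
contains an eigenfunction $\varphi\neq0$, with eigenvalue $\lambda$. The average
of $\varphi$ over the sphere of radius $t$ about $\sigma$ is
$\omega(t)\varphi(\sigma)$, where
\[
\omega''+\big((N-1)\cot t-(k-1)\tan t\big)\omega'+\lambda\omega=0,\qquad
\omega(0)=1 .
\]
From $\mu_0\varphi=0$ we get $\omega(d)=0$. Changing variables by $\Gamma_0$,
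\[
0=\int_M\langle\mu_1\varphi,\operatorname{grad}\varphi\rangle
=\operatorname{vol}(S^{N-1})\,\omega'(d)\int_M\varphi^2 .
\]
Thus $\omega(d)=\omega'(d)=0$, which forces $\omega\equiv0$. This contradiction
shows that $\mathcal N=0$.

\smallskip
\emph{Nearby metrics.} Let $g_j\to g_0$ in $C^\infty$ and let $l\in\{0,-1\}$. By
Lemma \ref{basic} a), $K'(g_j)\to K'(g_0)$ in the norm of operators
$H^{l-m}\to H^{l+m}$. By \eqref{gain}, the differences $K''(g_j)-K''(g_0)$ are
uniformly bounded from $H^{l-m-1}$ to $H^{l+m}$, and they tend to zero on each
smooth function. So they tend to zero uniformly on the unit ball of $H^{l-m}$,
which is relatively compact in $H^{l-m-1}$. Consequently, on a neighbourhood of
$g_0$, the operators
\begin{equation}\label{iso}
K(g):H^{-m}\to H^{m},\qquad K(g):H^{-m-1}\to H^{m-1}
\end{equation}
are isomorphisms with uniformly bounded inverses.

\smallskip
\emph{Tame estimates.} Let $|I|=l\geq1$. By Lemma \ref{commute} b), the
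commutator $X^IK(g)-K(g)X^I$ is a sum of terms $X^{I_1}K_{a_i'}X^{I_2}$ with
$|I_1|+|I_2|=l-1$. We move $X^{I_1}$ to the right with Lemma \ref{commute} a),
and obtain
\begin{equation}\label{higher}
K(g)X^I=X^IK(g)+\sum_{|I'|<l}K_{b_{I,I'}}X^{I'} .
\end{equation}
Each $b_{I,I'}$ is a sum of products of derivatives of the $a_i'$, $c_{ij}$ and
$V_i$, with at most $l-1-|I'|$ derivatives in each product. These finitely many
objects are tame functions of $g$. By interpolation,
$|b_{I,I'}|_r\leq C_l(1+|g|_{l-|I'|+r_1})$, where $r_1$ and the neighbourhood of
$g_0$ do not depend on $l$.

Let $\psi$ be smooth and let $\varphi=K(g)^{-1}\psi\in H^{-m}$. Suppose that
$\varphi\in H^{l-1-m}$. Then $X^I\varphi\in H^{-m-1}$, and
$K(g)X^I\varphi\in H^m$ by \eqref{higher}. The two isomorphisms \eqref{iso} imply
that $X^I\varphi\in H^{-m}$. So $\varphi$ is smooth, by induction, and Lemma
\ref{basic} b) gives
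\[
\|\varphi\|_{l-m}\leq C_l\Big(\|\psi\|_{l+m}
+\sum_{j<l}(1+|g|_{l-j+r_1})\|\varphi\|_{j-m}\Big).
\]
Lemma \ref{tame} completes the proof.
\end{proof}

By a \emph{Zoll deformation} we mean a smooth curve of metrics $g_t$ starting at
$g_0$, together with oriented Zoll families of embedded minimal spheres that
depend smoothly on $t$ and start at the canonical family.

\begin{thm}\label{main}
Let $M$ be $\mathbb CP^n$ or $\mathbb HP^n$, with $n\geq2$, or $\mathbb OP^2$.
Let $B\subset M$ be a compact set containing no two points at distance $\pi-2d$,
and let $\hat g_t$ be any smooth curve of metrics with $\hat g_0=g_0$. Then there
is a Zoll deformation $g_t$, defined for small $|t|$, such that $g_t=\hat g_t$ on
$B$ and all its spheres have area $A_0$. If $D\A(g_0)\hat g_0'=0$, it can be
chosen with $g_0'=\hat g_0'$.
\end{thm}
\begin{proof}
By compactness, a small closed neighbourhood of $B$ also contains no two points
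at distance $\pi-2d$. So we can choose $\chi$ as in Proposition \ref{inverse},
with support disjoint from $B$. Let $\zeta$ be a smooth function equal to $0$ on
$B$ and to $1$ on $\operatorname{supp}\chi$. For $t\in\mathbb R$ and a symmetric
tensor $\gamma$, both small, we put
\[
\Lambda(t,\gamma)=\A(\hat g_t+\zeta\gamma)-A_0 .
\]
This map is smooth tame, and $\psi\mapsto(0,P(\hat g_t+\zeta\gamma)\psi)$ is a
smooth tame right inverse of its derivative. The kernel of $D\Lambda(0)$ contains
$(1,\gamma_1)$, where $\gamma_1=-P(g_0)D\A(g_0)\hat g_0'$.

By Theorem \ref{NM}, there is a smooth curve in $\Lambda^{-1}(0)$ through the
origin with velocity $(1,\gamma_1)$. We can parametrize it as $(t,\gamma(t))$.
The metrics $g_t=\hat g_t+\zeta\gamma(t)$ satisfy $\A(g_t)=A_0$. By Proposition
\ref{reduction} b), the spheres $\Sigma_\sigma(u_{g_t})$ are minimal for $g_t$.
Finally, $g_0'=\hat g_0'+\gamma_1$, which gives the last assertion.
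\end{proof}

\begin{cor}\label{cor}
Let $M$ and $B$ be as in Theorem \ref{main}.
\begin{itemize}
\item[a)] There are Zoll deformations such that $g_t$ has non-constant scalar
curvature for all small $t\neq0$. In particular, $g_t$ is not isometric to a
multiple of $g_0$.
\item[b)] A smooth symmetric tensor $h$ is the initial velocity of a Zoll
deformation if and only if $\int_{\Sigma_\sigma(0)}\tr_\Sigma h$ does not depend
on $\sigma$.
\item[c)] Every metric in some neighbourhood of $g_0$ agrees on $B$ with a metric
that has an oriented Zoll family of embedded minimal spheres.
\end{itemize}
\end{cor}
\begin{proof}
For a), let $B$ be a small ball and let $\hat g_t=e^{2tf}g_0$. It suffices to
choose $f$ so that the first variation of the scalar curvature is not constant on
$B$.

In a Zoll deformation the area of the spheres does not depend on $\sigma$,
because they are minimal. Differentiating this area at $t=0$ shows that the
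condition in b) is necessary. Conversely, if the condition holds, then
$D\A(g_0)(h-cg_0)=0$ for some constant $c$. We apply Theorem \ref{main} to
$g_0+t(h-cg_0)$ and multiply the resulting metrics by $1+ct$.

If c) were false, there would be counterexamples $g_j$, $j\geq1$, with
$|g_j-g_0|_j\leq2^{-j^2}$. Let $b$ be a smooth function supported in $(3/4,5/4)$
with $b(1)=1$. The curve $\hat g_t=g_0+\sum_jb(2^jt)(g_j-g_0)$ is smooth and
equals $g_j$ at $t=2^{-j}$. This contradicts Theorem \ref{main}.
\end{proof}

\begin{rem}
On $\mathbb CP^{2j+1}$ there is also an explicit Zoll deformation, namely the
canonical variation $g_t$ of the twistor fibration over $\mathbb HP^j$. These
metrics are invariant under the transitive group $Sp(j+1)$. For small $t$, the
function $u_{g_t}$ is invariant by uniqueness, and so $\A(g_t)$ is constant.
\end{rem}

\section{Conformal metrics on complex projective spaces}

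By Corollary \ref{cor} b), the tensor $fg_0$ is the initial velocity of a Zoll
deformation exactly when the average of $f$ over the spheres of radius $d$ is
constant. On $\mathbb CP^n$, this average acts on the $l$-th eigenspace of the
Laplacian as multiplication by the value of the spherical function,
\[
\omega_l(d)={}_2F_1(-l,\,l+n;\,n;\,\sin^2d),\qquad\sin^2d=\frac{2n-1}{2n}.
\]

\begin{lem}\label{padic}
For all $n\geq2$ and $l\geq0$, we have $\omega_l(d)\neq0$.
\end{lem}
\begin{proof}
Put $q=2n-1$ and $D_j=\prod_{i=1}^j(q+2i-1)$. Then
\[
\omega_l(d)=1+\sum_{j=1}^l(-1)^j\binom lj(l+n)(l+n+1)\cdots(l+n+j-1)\,
\frac{q^j}{n^jD_j}.
\]
Let $Q=p^e$ be the largest prime power dividing $q$, and let $v_p$ be the
$p$-adic valuation. The prime $p$ is odd and does not divide $n$. So it is enough
to prove that $v_p(D_j)<ej$ for all $j\geq1$, since then every term of the sum
has positive valuation.

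If $2j-1<Q$, each factor of $D_j$ satisfies $v_p(q+2i-1)=v_p(2i-1)<e$.

Suppose now that $2j-1\geq Q$, so that $j\geq2$. The maximal prime powers
dividing $q$ are distinct odd numbers not exceeding $Q$. By the inequality of
arithmetic and geometric means,
\[
q\leq Q\cdot\big(1\cdot3\cdots(Q-2)\big)\leq Q(Q/2)^{(Q-1)/2}\leq Q(Q/2)^{j-1}.
\]
Also $2j-1<3(3/2)^{j-1}\leq Q(Q/2)^{j-1}$. Hence each factor of $D_j$ is smaller
than $Q^j/2^{j-2}$. Let $i_0$ be the index of a factor with the largest
valuation. For $i\neq i_0$ we have $v_p(q+2i-1)\leq v_p(i-i_0)$. So the remaining
factors contribute at most $v_p((j-1)!)\leq(j-2)/(p-1)$. Since
$p^{1/(p-1)}\leq2$, we conclude that $p^{v_p(D_j)}<Q^j$.
\end{proof}

Expanding $f$ in eigenfunctions, we obtain the following result. It was proved in
\cite[Theorem 1.3]{Gua} when $2n-1$ is prime.

\begin{thm}
If $fg_0$ is the initial velocity of a Zoll deformation of $\mathbb CP^n$, with
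$n\geq2$, then $f$ is constant.
\end{thm}

\section{The product of two spheres}

Minimal hyperspheres of $S^2\times S^2$ invariant under a torus were constructed
by W.-T. Hsiang and W.-Y. Hsiang \cite{HH}. We need one whose profile is strictly
convex, so we give a shooting argument that keeps track of the curvature.

Fix $\sigma=(\sigma_1,\sigma_2)\in S^2\times S^2$, and let $x$ and $y$ be the
distances to $\sigma_1$ and $\sigma_2$ in the two factors. A curve in the
$(x,y)$-square, with unit normal $(\cos\theta,\sin\theta)$, defines a minimal
hypersurface when
\begin{equation}\label{ode}
x'=-\sin\theta,\qquad y'=\cos\theta,\qquad
\theta'=\kappa:=-\cos\theta\cot x-\sin\theta\cot y .
\end{equation}
For $a\in[\pi/2,\pi)$ we consider the solution with initial value $(a,0,0)$. This
is the standard singular initial value problem for a radial elliptic equation. It
has a unique solution, in which $x$ is a smooth even function of $y$, and the
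solution depends continuously on parameters. Its initial curvature is
$\kappa(0)=-\frac12\cot a$.

\begin{prop}\label{profile}
For some $a\in(\pi/2,\pi)$, this solution joins $(a,0)$ to $(0,a)$, with
$\kappa>0$ everywhere and with $\theta$ increasing from $0$ to $\pi/2$.
\end{prop}
\begin{proof}
Let $a>\pi/2$, and follow the solution until the first time $s_a$ at which $x=y$
or $\theta=\pi/4$. Suppose that $\kappa$ has a first zero $s_0\leq s_a$. At that
point $0<\theta\leq\pi/4$, $0<y\leq x<\pi$ and
\[
0\geq\kappa'=\sin\theta\cos\theta\,(\csc^2y-\csc^2x).
\]
So $x=y$ or $x+y\geq\pi$. In the first case $\kappa=0$ gives $x=y=\pi/2$, and
hence $x+y\geq\pi$ in both cases. Then the two terms of
\[
\kappa=(\cos\theta-\sin\theta)(-\cot x)+\sin\theta\,(-\cot x-\cot y)
\]
are non-negative, and both must vanish. Thus $x+y=\pi$. We cannot have
$\theta=\pi/4$, because the line $x+y=\pi$ solves \eqref{ode} and does not pass
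through $(a,0)$. So $x=y=\pi/2$ and $s_0=s_a$.

We have shown that $\kappa>0$ on $[0,s_a)$, and also at $s_a$ if
$\theta(s_a)=\pi/4$. In particular $y'\geq1/\sqrt2$, so $s_a$ is finite, and each
stopping condition is met transversally. Therefore
\[
I_1=\{a:\theta(s_a)<\pi/4\},\qquad I_2=\{a:x(s_a)>y(s_a)\}
\]
are disjoint open subsets of $(\pi/2,\pi)$. The line $x=\pi/2$ is a solution, so
$I_1$ contains all $a$ close to $\pi/2$.

Suppose that $I_2$ is empty. Then $s_a\geq a/\sqrt2$ for all $a$. We dilate
$(\pi-x,y)$ and the arc length by $1/(\pi-a)$, and let $a\to\pi$. The limit is a
solution on $[0,\infty)$ of
\[
X'=\sin\theta,\qquad Y'=\cos\theta,\qquad
\theta'=\frac{\cos\theta}X-\frac{\sin\theta}Y,
\]
starting at $(1,0,0)$, along which $\theta$ is non-decreasing and tends to some
$\theta_\infty\in(0,\pi/4]$. Write $(X,Y)=\rho\,(\sin\psi,\cos\psi)$, so that
$\psi\to\theta_\infty$. In the time $\int ds/\rho$, which tends to infinity,
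\[
\dot\psi=\sin(\theta-\psi),\qquad
\dot\theta=\frac{\cos(\theta+\psi)}{\sin\psi\cos\psi}.
\]
The limit point must be an equilibrium, so $\theta_\infty=\pi/4$. The eigenvalues
there are $(-3\pm i\sqrt7)/2$. Hence the trajectory spirals, which contradicts
the monotonicity of $\theta$.

By connectedness, some $a$ lies in neither $I_1$ nor $I_2$. Its solution meets
the diagonal orthogonally, and reflection in the diagonal completes the arc.
\end{proof}

\begin{thm}
The product $S^2\times S^2$ of two unit spheres has an oriented Zoll family of
embedded minimal $3$-spheres.
\end{thm}
\begin{proof}
The reflections in the axes of the arc of Proposition \ref{profile} form a smooth
strictly convex curve in $(-\pi,\pi)^2$. So the arc defines, for each $\sigma$,
an embedded minimal $3$-sphere $\Sigma_\sigma$, which we orient by the outward
normal. Since $\kappa>0$, we can parametrize the arc by $\theta\in[0,\pi/2]$.

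Let $(\xi_1,\xi_2)$ be a unit vector at $(z_1,z_2)$, with $|\xi_1|=\cos\theta$
and $|\xi_2|=\sin\theta$. It is the normal of $\Sigma_\sigma$ at that point if
and only if
\[
\sigma_1=\exp_{z_1}\Big(-\frac{x(\theta)}{\cos\theta}\,\xi_1\Big),\qquad
\sigma_2=\exp_{z_2}\Big(-\frac{y(\theta)}{\sin\theta}\,\xi_2\Big).
\]
Both quotients extend to smooth functions that are even about $0$ and about
$\pi/2$. They are therefore smooth functions of $|\xi_1|^2$, and $\sigma$ depends
smoothly on the unit vector.
\end{proof}

The second Betti number of $S^2\times S^2$ is $2$, so this manifold does not have
the cohomology of a compact rank one symmetric space. We do not know which closed
manifolds carry oriented Zoll families.

\end{document}
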